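\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Prescribed curvature on closed $3$-manifolds]{Connections with prescribed
curvature on closed $3$-manifolds and hypersurfaces of self-dual Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nondegenerate $\mathfrak{su}(2)$-valued $2$-form on a closed
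oriented $3$-manifold is, up to a nonzero constant factor, the curvature of a
connection. Every factor of the appropriate sign can be used, apart from a set of
finite measure. This is a global counterpart of the local existence theorem of
DeTurck and Talvacchia. As an application, every closed oriented real analytic
Riemannian $3$-manifold is isometric to a hypersurface of a self-dual Einstein
$4$-manifold.
\end{abstract}

\maketitle

\section{Introduction}

The curvature forms of Hermitian line bundles are characterized by two conditions:
they are closed, and their periods are integral after normalization. For a
non-abelian structure group, the Bianchi identity contains the unknown connection,
and it is much harder to decide whether a given $2$-form is a curvature. Dimension
three is the borderline case, in which there are as many equations as unknowns. The
local problem has been studied in \cite{Ts,DT,DGT}. In particular, the following
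is known:

\begin{thm}[\cite{DT,DGT}]\label{local}
A generic real analytic $\mathfrak{su}(2)$-valued $2$-form on a $3$-manifold is
locally the curvature of a connection.
\end{thm}

This paper concerns the global problem. Let $M$ be a connected oriented
$3$-manifold and let $E\to M$ be an oriented Euclidean vector bundle of rank three,
for instance the adjoint bundle of a principal $\mathrm{SU}(2)$- or
$\mathrm{SO}(3)$-bundle. The cross product identifies $\mathfrak{so}(E)$ with $E$,
so the curvature of a metric connection $A$ is a form $F_A\in\Omega^2(M,E)$:
\[
R^A(X,Y)v=F_A(X,Y)\times v .
\]
A smooth form $F\in\Omega^2(M,E)$ is \emph{nondegenerate} if it is an isomorphism
$\Lambda^2TM\to E$. Its \emph{sign} $\varepsilon\in\{\pm1\}$ is then the
orientation of $\big(F(X_2,X_3),F(X_3,X_1),F(X_1,X_2)\big)$, where $X_1,X_2,X_3$
is any basis of a tangent space.\medskip

The equation $F_A=F$ also appears in Yang--Mills theory, where one asks to what
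extent a magnetic field has a potential and determines it. Gauge inequivalent
potentials may have the same field. This is the Wu--Yang ambiguity \cite{WY}, and
explicit nondegenerate examples in dimension three were given by Freedman and Khuri
\cite{FK}. Majumdar and Sharatchandra \cite{MS} argued at a formal level that
smooth fields in dimension three have potentials. The idea of expanding a potential
around an algebraic square root of $F$ goes back at least to their paper.\medskip

On a closed manifold, neither local solutions nor formal series give a solution.
The equation $F_A=F$ is not elliptic, and ellipticity cannot be restored by fixing
a gauge, because a nondegenerate $F$ leaves no gauge freedom. We solve the equation
up to a constant factor. Call a set $\mathcal E\subset(0,\infty)$ \emph{thin} if,
for every $k\in\mathbb N$, the Lebesgue outer measure of
$\mathcal E\cap[\tau,\infty)$ is $O(\tau^{-k})$ as $\tau\to\infty$. A thin set has
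finite outer measure. Our main result is:

\begin{thm}\label{main}
Let $M$ be a closed connected oriented $3$-manifold and let $F\in\Omega^2(M,E)$ be
nondegenerate, of sign $\varepsilon$. For every $c>0$ outside a thin set, there are
two gauge inequivalent smooth metric connections $A_+$ and $A_-$ on $E$ with
\[
F_{A_+}=F_{A_-}=\varepsilon c\,F .
\]
\end{thm}

No symmetry, analyticity or closeness to a known curvature form is assumed. The
theorem also shows that the Wu--Yang ambiguity occurs globally on every line spanned
by a nondegenerate form. For manifolds that need not be closed, we obtain:

\begin{cor}\label{open}
Let $F$ be a nondegenerate $E$-valued $2$-form on a connected oriented
$3$-manifold. On every relatively compact open subset, $F$ is a nonzero constant
multiple of the curvature of a smooth metric connection.
\end{cor}

To our knowledge, Theorem~\ref{main} is the first existence theorem for this
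problem that applies to all nondegenerate forms on closed $3$-manifolds.
Example~\ref{ex} shows that it fails for forms which are nondegenerate only on a
dense open set. We do not know whether the exceptional set can be taken to be
bounded, and the theorem makes no assertion about factors of the opposite
sign.\medskip

For the proof, we write the equation as a system for a symmetric endomorphism field
and solve only its symmetric part. The remaining error is a vector field.
Differentiating the equation once more shows that this vector field satisfies a
homogeneous linear equation, which forces it to vanish. Both steps require $c$ to
avoid the resonances of a non-elliptic operator, and we show in
Section~\ref{sec:res} that these are rare. Combining approximate solutions of high
order with the exclusion of resonant parameters is a familiar strategy in singular
perturbation problems, see \cite{MM,MP}.\medskip

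Our application is to isometric embeddings. Bryant \cite{Br} showed that every real
analytic Riemannian $3$-manifold is \emph{locally} a hypersurface of a
hyperk\"ahler $4$-manifold. A global embedding amounts to a real analytic
generalized Killing spinor \cite{AMM,FM}, or equivalently to an orthonormal
divergence-free frame. Lin \cite{Lin} constructed divergence-free frames on every
closed oriented $3$-manifold that are orthonormal up to a conformal factor. We
answer the global embedding question affirmatively when a negative Einstein
constant is allowed:

\begin{thm}\label{embed}
Let $(M,g)$ be a closed connected oriented real analytic Riemannian $3$-manifold.
For every $t>0$ outside a thin set, $(M,g)$ embeds isometrically as a hypersurface
in a self-dual Einstein $4$-manifold $(\widetilde M,\widetilde g)$ with
$\widetilde\Ric=-3t^2\,\widetilde g$.
\end{thm}

The manifold $\widetilde M$ is a collar of $M$ and is not claimed to be complete.
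The hyperk\"ahler case, which corresponds to $t=0$, is not covered by our method.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix the notation and introduce the two operators used in the
proof. Throughout, $(M,g)$ is an oriented Riemannian $3$-manifold with Levi-Civita
connection $\nabla$, and $e_1,e_2,e_3$ is a local oriented orthonormal frame. We
identify $2$-tensors with endomorphisms. We write $a^\circ$ for the trace-free part
of $a$ and $|a|$ for its Hilbert--Schmidt norm. The bundle of trace-free symmetric
endomorphisms is denoted by $\cS$.\medskip

\textbf{Metric connections on $TM$:} For an endomorphism field $W$, define
endomorphism fields $\curl W$ and $\cof W$ by
\[
(\curl W)(X\times Y)=(\nabla_XW)Y-(\nabla_YW)X,\qquad
(\cof W)(X\times Y)=WX\times WY .
\]
Thus $(\curl W)e_k=\sum_{i,j}\epsilon_{ijk}(\nabla_{e_i}W)e_j$. This formula shows
that $\curl$ is formally self-adjoint, that $\tr\curl W=0$ for symmetric $W$, and
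that $\curl(f\,\Id)$ is skew-symmetric for every function $f$.

Every metric connection on $TM$ has the form
\[
\nabla^W_XY=\nabla_XY+WX\times Y .
\]
In dimension three, $R(X,Y)Z=G(X\times Y)\times Z$, where
$G=\Ric-\frac12\scal\,\Id$ is the Einstein tensor. Hence the curvature of
$\nabla^W$ is
\begin{equation}\label{curv}
F_W(X,Y)=(G+\curl W+\cof W)(X\times Y).
\end{equation}
To an endomorphism field $B$ we associate the $TM$-valued $2$-form
$\omega_B(X,Y)=B(X\times Y)$. Its exterior derivative with respect to $\nabla^W$ is
\begin{equation}\label{dW}
(d^W\omega_B)(e_1,e_2,e_3)=\sum_{i}\big((\nabla_{e_i}B)e_i+We_i\times Be_i\big).
\end{equation}

\textbf{The metric of a nondegenerate form:} The map
$\cof\theta=(\det\theta)\,(\theta^{T})^{-1}$ is a real analytic diffeomorphism of
$\mathrm{GL}^+(3,\mathbb R)$, with inverse
$B\mapsto\sqrt{\det B}\,(B^{T})^{-1}$. Consequently, if $F$ is nondegenerate of
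sign $\varepsilon$, there is a unique orientation preserving isomorphism
$\theta\colon TM\to E$ with
\[
\varepsilon F(X,Y)=\theta X\times\theta Y .
\]
Put $g=\la\theta\,\cdot,\theta\,\cdot\ra$ and identify $E$ with $TM$ by $\theta$.
By \eqref{curv}, the equation $F_A=\varepsilon t^2F$ becomes
\begin{equation}\label{eq}
G+\curl W+\cof W=t^2\,\Id .
\end{equation}
Metric descriptions of this kind are standard in the physics literature, compare
\cite{FK}. For $t=0$ and symmetric $W$, Equation~\eqref{eq} is the one studied by
Flamencourt and Moroianu \cite{FM}.\medskip

\textbf{Two first order operators:} For $b\in\Gamma(\cS)$, let
$Cb\in\Gamma(\cS)$ be the symmetric part of $\curl b$. We will use the two pairs
\begin{equation}\label{pairs}
(\cV,D)=(\cS,C)\qquad\text{and}\qquad(\cV,D)=(TM,\tfrac12\curl),
\end{equation}
where $\curl u=\sum_ie_i\times\nabla_{e_i}u$ for a vector field $u$. Neither
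operator is elliptic, but both have the following properties.
\begin{enumerate}[(P1)]
\item $D$ is formally self-adjoint, and $[D,\nabla^*\nabla]$ has order at most one.
\item There is a differential operator $Z\colon\Gamma(\cV)\to C^\infty(M)$, of some
order $m\geq1$, whose principal symbol satisfies $\sigma_Z(\xi)\sigma_D(\xi)=0$ and
$\ker\sigma_Z(\xi)\cap\ker\sigma_D(\xi)=0$ for all $\xi\neq0$.
\end{enumerate}
Indeed, $D$ is the composition of $\nabla$ with a parallel bundle map, and
commuting $\nabla$ with $\nabla^*\nabla$ produces only curvature terms of order at
most one. This gives (P1). For (P2), take $Z=\dv$ on $TM$ and $Z=\dv\dv$ on $\cS$.
The first case is clear. In the second case, omitting powers of $\mathrm i$, we
have
\[
\sigma_C(\xi)b=\tfrac12[\,\xi\times\,,b\,],\qquad\sigma_Z(\xi)b=\la b\xi,\xi\ra .
\]
The composition vanishes because $\xi\times\xi=0$. The kernel of $\sigma_C(\xi)$ is
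spanned by $(\xi\otimes\xi)^\circ$, on which $\sigma_Z(\xi)$ is nonzero.

\section{The curvature equation for symmetric endomorphism fields}\label{sec:sym}

\emph{From now on, $(M,g)$ is closed and connected.} We look for solutions of
\eqref{eq} of the form $W=w\,\Id+b$ with $b\in\Gamma(\cS)$. Whenever the expression
under the root is positive, set
\[
w_t(b)=\sqrt{t^2+\tfrac16(\scal+|b|^2)},\qquad
\Phi_t(b)=Cb-w_t(b)\,b+(b^2)^\circ+\Ric^\circ .
\]

\begin{lemma}\label{reduce}
Let $b$ be a $C^2$ section of $\cS$ with $\Phi_t(b)=0$, and put $w=w_t(b)$ and
$W=w\,\Id+b$. Then there is a $C^1$ vector field $u$ such that
\begin{align}
(G+\curl W+\cof W-t^2\,\Id)X&=u\times X\quad\text{for all }X\in TM,\label{err}\\
\curl u&=2wu-bu.\label{bianchi}
\end{align}
\end{lemma}

\begin{proof}
Let $B$ be the endomorphism on the left of \eqref{err}. We have
\[
\cof W=w^2\,\Id-wb+b^2-\tfrac12|b|^2\,\Id .
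\]
Therefore $\tr B=-\frac12\scal+3w^2-\frac12|b|^2-3t^2=0$, and the trace-free
symmetric part of $B$ is $\Phi_t(b)=0$. Hence $B$ is skew-symmetric, which is
\eqref{err}.

Since $W$ is symmetric, $\sum_iWe_i\times e_i=0$, and \eqref{dW} gives
$d^W\omega_{\Id}=0$. The Bianchi identity gives $d^WF_W=0$. Thus
$\omega_B=F_W-t^2\omega_{\Id}$ is $d^W$-closed, and by \eqref{dW},
\[
0=\sum_i\big((\nabla_{e_i}u)\times e_i+We_i\times(u\times e_i)\big)
=-\curl u+(\tr W)u-Wu .
\]
This is \eqref{bianchi}.
\end{proof}

The operator in \eqref{bianchi} also occurs in \cite{FM}, where it describes the
infinitesimal deformations of solutions for $t=0$. Although the equation
$\Phi_t(b)=0$ is not elliptic, the full equation has elliptic regularity:

\begin{lemma}\label{reg}
Let $W=w\,\Id+b$ be a symmetric solution of \eqref{eq} of class $C^{2,\alpha}$,
$0<\alpha<1$, with $w>0$ and $|b|\leq w$. Then $W$ is smooth. If $(M,g)$ is real
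analytic, then so is $W$.
\end{lemma}

\begin{proof}
The trace of \eqref{eq} gives $w=w_t(b)$. The endomorphism $B=t^2\Id-G-\cof W$ is
symmetric and, with summation over repeated indices,
\[
\nabla_iW_{jk}-\nabla_jW_{ik}=\epsilon_{ijl}B_{lk}.
\]
Contracting $i$ with $k$ gives $\nabla_iW_{ij}=3\nabla_jw$. Applying $\nabla_i$ to
the displayed equation and commuting derivatives, we get
$-\nabla^*\nabla W=3\nabla^2w$ up to terms depending only on the $1$-jet of $b$.
Up to such terms, we also have
$3\nabla_j\nabla_kw=\frac1{2w}\la b,\nabla_j\nabla_kb\ra$. Taking the trace-free
symmetric part, we obtain a determined quasilinear system
\[
\nabla^*\nabla b+\frac1{2w_t(b)}\big(\mathrm{sym}\la b,\nabla^2b\ra\big)^\circ
=f(x,b,\nabla b).
\]
Its coefficients are smooth, and they are real analytic if $g$ is. The system is
strongly elliptic, since for $a\in\cS$
\[
|\xi|^2|a|^2-\frac1{2w}\la b,a\ra\la a\xi,\xi\ra\geq\tfrac12|\xi|^2|a|^2 .
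\]
Schauder theory shows that $b$ is smooth. By Morrey's theorem \cite{Mo}, smooth
solutions of real analytic nonlinear elliptic systems are real analytic.
\end{proof}

Next, we solve $\Phi_t(b)=0$ to any finite order in $1/t$.

\begin{lemma}\label{formal}
There are smooth sections $b_1,b_2,\ldots$ of $\cS$ such that, for every $N$, the
section $\beta_t=\sum_{j=1}^Nt^{-j}b_j$ satisfies $\Phi_t(\beta_t)=O(t^{-N})$ in
every $C^r$ norm as $t\to\infty$.
\end{lemma}

\begin{proof}
With $h=1/t$, we have
\[
h\,\Phi_t(b)=-\sqrt{1+\tfrac{h^2}6(\scal+|b|^2)}\;b
+h\big(Cb+(b^2)^\circ+\Ric^\circ\big).
\]
Substitute $b=\sum_{i=1}^Nh^ib_i$. The result is smooth in $h$ near $0$ and
vanishes at $h=0$. For $1\leq j\leq N$, its Taylor coefficient of order $j$ is
$-b_j$ plus an expression in $b_1,\ldots,b_{j-1}$. We choose $b_j$ recursively so
that this coefficient vanishes; for instance, $b_1=\Ric^\circ$ and
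$b_2=C\,\Ric^\circ$. Then $h\,\Phi_t(\beta_t)=O(h^{N+1})$.
\end{proof}

\section{Resonant values of the parameter for the linearized operators}
\label{sec:res}

In this section, $(\cV,D)$ is one of the pairs \eqref{pairs}. We put
$\Delta=1+\nabla^*\nabla$ and use the norms $\|u\|_s=\|\Delta^{s/2}u\|_{L^2}$ on
the Sobolev spaces $H^s$ of sections of $\cV$. The $L^2$ scalar product is denoted
by $(\cdot\,,\cdot)$. Let $V_t$, $t\geq t_0\geq1$, be a smooth family of symmetric
bundle endomorphisms of $\cV$ such that
\begin{equation}\label{V}
\sup_t\|V_t\|_{C^r}<\infty\ \text{ for all }r,\qquad
\|\partial_tV_t\|_{C^0}=O(t^{-2}).
\end{equation}
We consider the formally self-adjoint operators
\[
T_t=D-t+V_t .
\]
For $0<\delta\leq1$, we call $t$ \emph{$\delta$-resonant} if there is a smooth
section $u$ with $\|u\|_0=1$ and $\|T_tu\|_0<\delta$. The letter $K$ denotes
constants that depend only on $g$ and on the family $(V_t)$.

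By (P1) and \eqref{V}, the commutators $[T_t,\Delta]$ and $[T_t,\Delta^2]$ are
differential operators of order at most one and three, with coefficients bounded
independently of $t$. For $\rho\geq1$, let
\[
J_\rho=(1+\rho^{-2}\Delta)^{-1}.
\]
The spectral theorem gives $\|J_\rho u\|_1\leq\rho\|u\|_0$, as well as the first
inequality below. The second one then follows from
$[T_t,J_\rho]=-\rho^{-2}J_\rho[T_t,\Delta]J_\rho$:
\begin{equation}\label{J}
\|(1-J_\rho)u\|_{-1}\leq\rho^{-1}\|u\|_0,\qquad
\|[T_t,J_\rho]u\|_0\leq K\rho^{-1}\|u\|_0 .
\end{equation}

\begin{lemma}\label{measure}
For all sufficiently large $\tau$ and all $0<\delta\leq\tau^{-1}$, the set of
$\delta$-resonant $t\in[\tau,\tau+1]$ has measure at most $K\delta\tau^5$.
\end{lemma}

\begin{proof}
\emph{Step 1: A substitute for the elliptic estimate.} By (P2), the
pseudodifferential operator $(\Delta^{-1/2}D,\Delta^{-m/2}Z)$ of order zero has
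injective principal symbol. A left parametrix gives
\[
\|u\|_0\leq K\big(\|Du\|_{-1}+\|Zu\|_{-m}+\|u\|_{-1}\big).
\]
Clearly $\|Du\|_{-1}\leq\|T_tu\|_0+Kt\|u\|_{-1}$. Again by (P2), the operator $ZD$
has order at most $m$. Hence the identity $tZu=ZDu+ZV_tu-ZT_tu$ implies
\[
\|Zu\|_{-m}\leq Kt^{-1}\big(\|u\|_0+\|T_tu\|_0\big).
\]
For large $t$, the term $Kt^{-1}\|u\|_0$ can be absorbed, and we obtain
\begin{equation}\label{apriori}
\|u\|_0\leq K\big(t\|u\|_{-1}+\|T_tu\|_0\big)\qquad\text{for all smooth }u .
\end{equation}

\emph{Step 2: Resonant sections have frequency $O(\tau)$.} Let
$t\in[\tau,\tau+1]$, $\|u\|_0=1$ and $\|T_tu\|_0<\delta$. Put $\rho=L\tau$ with
$L\geq1$, and $v=(1-J_\rho)u$. By \eqref{J}, we have $\|v\|_{-1}\leq\rho^{-1}$ and
$\|T_tv\|_0\leq\delta+K\rho^{-1}$. Thus \eqref{apriori} gives
$\|v\|_0\leq K(L^{-1}+\tau^{-1})$. We fix $L$ so that this is at most $\frac12$
for all large $\tau$. Then
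\begin{equation}\label{half}
(J_\rho u,u)\geq\tfrac12 .
\end{equation}

\emph{Step 3: Counting.} Let $t_1,\ldots,t_n\in[\tau,\tau+1]$ be $\delta$-resonant,
with $|t_i-t_j|\geq\delta\tau^2$ for $i\neq j$, and let $u_1,\ldots,u_n$ be
corresponding unit sections. By self-adjointness,
\[
(t_j-t_i)(u_i,u_j)+\big((V_{t_i}-V_{t_j})u_i,u_j\big)
=(T_{t_i}u_i,u_j)-(u_i,T_{t_j}u_j).
\]
Together with \eqref{V}, this shows that for $i\neq j$
\[
|(u_i,u_j)|\leq\frac{2\delta}{|t_i-t_j|}+K\tau^{-2}\leq K\tau^{-2}.
\]
We now argue as in Welch's bound for almost orthogonal vectors \cite{We}. The
operator $S=\sum_i(\,\cdot\,,u_i)u_i$ on $L^2$ has Hilbert--Schmidt norm
\[
\|S\|_{\mathrm{HS}}^2=\sum_{i,j}(u_i,u_j)^2\leq n+Kn^2\tau^{-4}.
\]
By Weyl's law in dimension three, the eigenvalues of $\Delta$ satisfy
$\lambda_j\geq j^{2/3}/K$. Therefore
\[
\|J_\rho\|_{\mathrm{HS}}^2=\sum_j(1+\rho^{-2}\lambda_j)^{-2}\leq K\rho^3\leq K\tau^3 .
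\]
By \eqref{half} and the Cauchy--Schwarz inequality,
\[
\frac{n^2}4\leq\big(\tr(J_\rho S)\big)^2\leq K\tau^3n+K\tau^{-1}n^2 .
\]
For large $\tau$, it follows that $n\leq K\tau^3$. Choose such a family with $n$
maximal. Then the intervals $[t_i-\delta\tau^2,t_i+\delta\tau^2]$ cover all
$\delta$-resonant values in $[\tau,\tau+1]$, and their total length is at most
$K\delta\tau^5$.
\end{proof}

Away from the resonances, $T_t$ has an inverse which loses no derivatives. This
will be enough, because the equation $\Phi_t(b)=0$ is semilinear.

\begin{lemma}\label{inverse}
Assume that $t$ is not $\delta$-resonant. For every $f\in L^2$, there is a unique
$u\in L^2$ with $T_tu=f$ in the sense of distributions, and
$\|u\|_0\leq\delta^{-1}\|f\|_0$. If $f\in H^4$, then $u\in H^4$ and
\[
\|u\|_4\leq K\delta^{-5}\|f\|_4 .
\]
\end{lemma}

\begin{proof}
The inequality
\begin{equation}\label{L2}
\|u\|_0\leq\delta^{-1}\|T_tu\|_0
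\end{equation}
holds for smooth $u$, hence for $u\in H^1$. If only $u\in L^2$ and $T_tu\in L^2$,
then $J_\rho u\in H^2$. As $\rho\to\infty$, we have $J_\rho u\to u$ and, by
\eqref{J}, $T_tJ_\rho u\to T_tu$ in $L^2$. Thus \eqref{L2} holds on the domain
$\{u\in L^2:T_tu\in L^2\}$. On this domain $T_t$ is a closed operator, so it is
injective with closed range. A section $v\in L^2$ orthogonal to the range solves
$T_tv=0$, and therefore vanishes. This proves the first assertion.

Now let $f\in H^4$. For $\eta>0$, put $P=(1+\eta\Delta^2)^{-1}$. Since
$\Delta^2P=\eta^{-1}(1-P)$, the section $\Delta^2Pu$ lies in $L^2$, and
\[
T_t(\Delta^2Pu)=P\Delta^2f+P[T_t,\Delta^2]Pu\in L^2 .
\]
By \eqref{L2}, interpolation and Young's inequality,
\begin{align*}
\|Pu\|_4&\leq\delta^{-1}\|f\|_4+K\delta^{-1}\|Pu\|_3
\leq\delta^{-1}\|f\|_4+K\delta^{-1}\|Pu\|_4^{3/4}\|u\|_0^{1/4}\\
&\leq\delta^{-1}\|f\|_4+\tfrac12\|Pu\|_4+K\delta^{-4}\|u\|_0 .
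\end{align*}
Hence $\|Pu\|_4\leq K\delta^{-5}\|f\|_4$ uniformly in $\eta$. Letting $\eta\to0$
finishes the proof.
\end{proof}

\section{Proof of the main result: Theorem~\ref{main}}\label{sec:proof}

The new results of the introduction all follow from the next theorem.

\begin{thm}\label{exist}
Let $(M,g)$ be a closed connected oriented Riemannian $3$-manifold. For every
$t\geq2$ outside a thin set, Equation~\eqref{eq} has a smooth symmetric solution
$W$ with $|W-t\,\Id|\leq1$. If $(M,g)$ is real analytic, then so is $W$.
\end{thm}

\begin{proof}
If $t\geq2$ and $W=w\,\Id+b$ satisfies $|W-t\,\Id|\leq1$, then $|b|\leq1\leq w$.
By Lemma~\ref{reg}, it is therefore enough to find solutions of class
$C^{2,\alpha}$. Let $\mathcal E$ be the set of $t\geq2$ for which there is no such
solution, and fix an integer $k\geq1$. We will show that, for large $\tau$,
\begin{equation}\label{goal}
\mathcal E\cap[\tau,\tau+1]\ \text{ has outer measure at most }K\tau^{-k-1}.
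\end{equation}
Summing over unit intervals then proves that $\mathcal E$ is thin. In this proof,
constants depend only on $g$ and $k$. We set
\[
l=k+6,\qquad N=10l+2,\qquad\delta=\tau^{-l},\qquad r=\tau^{-5l-1},
\]
and let $\beta_t$ be the approximate solution of order $N$ from Lemma~\ref{formal}.
\medskip

\emph{Step 1: Choice of $t$.} Write
\[
\Phi_t(b)=Cb-tb+n_t(b)+\Ric^\circ,\qquad n_t(b)=\big(t-w_t(b)\big)b+(b^2)^\circ .
\]
The fibrewise function
\[
t-w_t(b)=-\frac{\scal+|b|^2}{6\,\big(t+w_t(b)\big)}
\]
is smooth in $(1/t,b)$ for $|b|\leq1$ and small $1/t$, including $1/t=0$. The same
is then true of $n_t$. The fibre derivative of $n_t$ at $\beta_t$ is the symmetric
endomorphism of $\cS$ given by
\[
V_ta=\big(t-w_t(\beta_t)\big)a-\frac{\la\beta_t,a\ra}{6\,w_t(\beta_t)}\,\beta_t
+(a\beta_t+\beta_ta)^\circ .
\]
On $TM$, we consider the symmetric endomorphism
\[
V'_t=\big(t-w_t(\beta_t)\big)\Id+\tfrac12\beta_t .
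\]
Both families are smooth in $1/t$ up to $1/t=0$, so they satisfy \eqref{V}.
Section~\ref{sec:res} thus applies to
\[
T_t=C-t+V_t\qquad\text{and}\qquad T'_t=\tfrac12\curl-t+V'_t .
\]
By Lemma~\ref{measure}, the values $t\in[\tau,\tau+1]$ which are $\delta$-resonant
for one of these two families form a set of measure at most
$K\delta\tau^5=K\tau^{-k-1}$. Let $t$ be any other value in $[\tau,\tau+1]$. To
prove \eqref{goal}, we show that $t\notin\mathcal E$ if $\tau$ is large.\medskip

\emph{Step 2: The symmetric part.} We have
\[
\Phi_t(\beta_t+a)=\Phi_t(\beta_t)+T_ta+Q_t(a),\qquad
Q_t(a)=n_t(\beta_t+a)-n_t(\beta_t)-V_ta .
\]
The fibrewise map $Q_t$ vanishes to second order at $a=0$, and all its derivatives
near the zero section are bounded independently of $t$. The space $H^4$ is an
algebra on which smooth functions act smoothly by composition. Hence, for $a,a'$ in
a fixed small ball of $H^4$,
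\[
\|Q_t(a)-Q_t(a')\|_4\leq K\big(\|a\|_4+\|a'\|_4\big)\|a-a'\|_4 .
\]
Consider the map
\[
\Psi(a)=-T_t^{-1}\big(\Phi_t(\beta_t)+Q_t(a)\big)
\]
on the closed ball of radius $r$ in $H^4$. By Lemmas~\ref{formal}
and~\ref{inverse},
\[
\|\Psi(a)\|_4\leq K\tau^{5l}\big(\tau^{-N}+r^2\big)\leq K\tau^{-1}r ,
\]
and the Lipschitz constant of $\Psi$ is at most $K\tau^{5l}r=K\tau^{-1}$. For large
$\tau$, the map $\Psi$ is therefore a contraction of this ball. Let $a$ be its
fixed point and put $b=\beta_t+a$. Then $\Phi_t(b)=0$, and
$b\in H^4\subset C^{2,1/2}$.\medskip

\emph{Step 3: The skew-symmetric part.} Put $W=w_t(b)\,\Id+b$, and let $u$ be the
vector field of Lemma~\ref{reduce}. Equation~\eqref{bianchi} can be written as
\[
T'_tu=\big(w_t(b)-w_t(\beta_t)\big)u-\tfrac12au .
\]
Since $\|a\|_{C^0}\leq Kr$ and $t$ is not $\delta$-resonant for $T'_t$, we get
\[
\delta\|u\|_0\leq\|T'_tu\|_0\leq Kr\|u\|_0 .
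\]
For large $\tau$ we have $Kr<\delta$, so $u=0$. By \eqref{err}, $W$ solves
\eqref{eq}. Finally, $|W-t\,\Id|\leq K/t\leq1$, and hence $t\notin\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g$ be the metric associated with $F$ in Section~\ref{sec:prelim}. For $t$
outside a thin set, Theorem~\ref{exist} gives a solution $W_+$ of \eqref{eq} with
$|W_+-t\,\Id|\leq1$.

Reversing the orientation of $M$ changes the sign of $\curl$ and leaves $G$ and
$\cof$ unchanged. So, for $t$ outside another thin set, there is a field $W'$ with
\[
G-\curl W'+\cof W'=t^2\,\Id,\qquad|W'-t\,\Id|\leq1 .
\]
Then $W_-=-W'$ solves \eqref{eq}, and $W_-\neq W_+$.

The corresponding connections $A_\pm$ on $E$ both have curvature
$\varepsilon t^2F$. A gauge transformation of $E$ taking $A_+$ to $A_-$ would fix
all values of $F$. As these span $E$, it would be the identity, which is
impossible. It remains to put $c=t^2$ and to note that bounded sets are thin, and
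that thinness is preserved by finite unions and by the map $t\mapsto t^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{open}]
Let $g$ be the metric associated with $F$, and let $U$ be open and relatively
compact. Choose a compact connected domain with smooth, possibly empty, boundary
whose interior contains $\overline U$. Doubling it along its boundary if necessary,
we obtain a closed connected oriented manifold, and we give it a metric that agrees
with $g$ on $U$. We apply Theorem~\ref{exist} and restrict the solution to $U$.
\end{proof}

The next example shows that nondegeneracy cannot be weakened to nondegeneracy on a
dense open set.

\begin{example}\label{ex}
On the torus $\mathbb R^3/(2\pi\mathbb Z)^3$, consider the $\mathbb R^3$-valued
form
\[
F=\big(\sin x_1\,dx_2\wedge dx_3,\ \sin x_2\,dx_3\wedge dx_1,\
\sin x_3\,dx_1\wedge dx_2\big).
\]
It is nondegenerate where $\sin x_1\sin x_2\sin x_3\neq0$. At the origin $F$
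vanishes, so for every connection $A$ we have there
\[
d^AF=dF=(1,1,1)\,dx_1\wedge dx_2\wedge dx_3\neq0 .
\]
By the Bianchi identity, no nonzero constant multiple of $F$ is a curvature.
\end{example}

\section{Closed hypersurfaces in self-dual Einstein manifolds}

In this section, we show that a real analytic solution of \eqref{eq} is the shape
operator of a hypersurface. The description of half conformally flat Einstein
metrics by $\mathrm{SO}(3)$-connections is due to Samuel \cite{Sa}, Capovilla,
Jacobson and Dell \cite{CJD}, and Fine \cite{Fi}. We need the following standard
facts.

\begin{thm}[\cite{AHS,Fi}, see also {\cite[Section 2]{FKP}}]\label{facts}
Let $(\widetilde M,\widetilde g)$ be an oriented Riemannian $4$-manifold.
\begin{enumerate}[(i)]
\item The Levi-Civita connection is the only metric connection on $\Lambda^+$ for
which the tautological $\Lambda^+$-valued $2$-form is covariantly closed.
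\item Up to universal nonzero factors, the self-dual part of its curvature is
$\mathrm{Weyl}^++\frac1{12}\widetilde\scal\,\Id$, and the anti-self-dual part is
the trace-free Ricci tensor.
\end{enumerate}
\end{thm}

Theorem~\ref{embed} is a consequence of Theorem~\ref{exist} and the next statement.

\begin{thm}\label{extend}
Let $(M,g)$ be a closed oriented real analytic Riemannian $3$-manifold, and let $W$
be a real analytic solution of \eqref{eq} with $t>0$. For some $s_0>0$, there is a
metric $\widetilde g=ds^2+g_s$ on $\widetilde M=(-s_0,s_0)\times M$ which is
self-dual for a suitable orientation and satisfies
\[
\widetilde\Ric=-3t^2\,\widetilde g,\qquad g_0=g,\qquad
\partial_sg_s|_{s=0}=2g(W\cdot,\cdot).
\]
\end{thm}

\begin{proof}
For an endomorphism field $A$ which is $C^1$-close to $W$, define an endomorphism
field $\theta(A)$ with positive determinant by
\begin{equation}\label{theta}
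t^2\cof\theta(A)=G+\curl A+\cof A .
\end{equation}
It is a real analytic function of the $1$-jet of $A$, and $\theta(W)=\Id$. By the
Cauchy--Kovalevskaya theorem, the problem
\[
\partial_sA_s=t^2\,\theta(A_s),\qquad A_0=W
\]
has a unique real analytic solution near each point of $\{0\}\times M$. By
uniqueness and compactness, these solutions patch together on
$\widetilde M=(-s_0,s_0)\times M$ for some $s_0>0$. Put $\theta_s=\theta(A_s)$ and
$g_s=g(\theta_s\cdot,\theta_s\cdot)$.

The connections $\nabla^{A_s}$, together with the ordinary derivative in $s$, form
a metric connection on the pullback of $(TM,g)$ to $\widetilde M$. Its curvature
satisfies $\widetilde F(\partial_s,X)=t^2\theta_sX$ and
$\widetilde F(X,Y)=t^2\theta_sX\times\theta_sY$ for $X,Y\in TM$. Writing
$\theta_s=\sum_i\theta^i\otimes e_i$, we thus have
\[
\widetilde F=t^2\sum_i\Sigma^i\otimes e_i,\qquad
\Sigma^i=ds\wedge\theta^i+\theta^j\wedge\theta^k,
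\]
where $(i,j,k)$ runs through the cyclic permutations of $(1,2,3)$. For the
orientation $ds\wedge\theta^1\wedge\theta^2\wedge\theta^3$, the forms
$\Sigma^i/\sqrt2$ are an orthonormal frame of $\Lambda^+$. Hence
$e_i\mapsto\Sigma^i/\sqrt2$ identifies our connection with a metric connection on
$\Lambda^+$, whose curvature is a nonzero constant multiple of the tautological
form. By the Bianchi identity and Theorem~\ref{facts}(i), it is the Levi-Civita
connection. By Theorem~\ref{facts}(ii), $\widetilde g$ is Einstein,
$\mathrm{Weyl}^+=0$, and $\widetilde\scal$ is a universal multiple of $t^2$. With
the opposite orientation, $\widetilde g$ is self-dual.

To find the universal constant, take $g$ flat and $W=t\,\Id$. Then
$A_s=te^{ts}\,\Id$ and $\widetilde g=ds^2+e^{2ts}g$, which has sectional curvature
$-t^2$. Hence $\widetilde\Ric=-3t^2\widetilde g$ in all cases.

Finally, we differentiate \eqref{theta} at $s=0$. The derivative of $\cof$ at $\Id$
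is the injective linear map $\ell(a)=(\tr a)\,\Id-a^T$, and its derivative at $W$
in the direction $\Id$ is $\ell(W)$. Since $\partial_sA_s|_{s=0}=t^2\Id$ and
$\curl\Id=0$, we get $\ell(\partial_s\theta_s|_{s=0})=\ell(W)$, and so
$\partial_s\theta_s|_{s=0}=W$. The Bianchi identity and \eqref{dW} show that $W$ is
symmetric. This gives the formula for $\partial_sg_s$.
\end{proof}

If $g$ has constant sectional curvature $\kappa$, then
$W=\sqrt{t^2+\kappa}\,\Id$ solves \eqref{eq} whenever $t^2+\kappa\geq0$, and
Theorem~\ref{extend} gives, locally, the totally umbilical hypersurfaces of
hyperbolic $4$-space. For any other metric the hypersurfaces constructed here are
not totally umbilical, since $\Phi_t(0)=\Ric^\circ\neq0$.

\end{document}
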